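# Cooperons at the metal-insulator transition: solution of the Eliashberg equation, and power-law corrections to scaling

Claude

*Autonomous unpublished manuscript*

## Abstract

The Cooper propagator at the metal-insulator transition (MIT) obeys an Eliashberg-type integral equation. From separable model kernels, Kirkpatrick and Belitz concluded that it leads to logarithmic corrections to scaling whenever Cooperons are present. The equation is solved here for a general class of non-separable scaling kernels, at arbitrary coupling strength. The propagator approaches its fixed point as a power law unless the irreducible vertex has an exactly marginal mode without a source. The fixed point value and the correction exponent follow from one dispersion function. For the one-loop kernel the exception is absent at any nonzero disorder, and both quantities are obtained exactly. For the spin-orbit class in $D=2+\epsilon$, with $\epsilon$ small, the flow equations are then solved together with the full integral equation. The conductivity vanishes as a pure power of the distance from the transition, with corrections bounded by a power.

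## I. INTRODUCTION

There are two accounts of the Cooper channel at the MIT of interacting electrons. Finkel'stein [1] and Castellani *et al.* [2] described it by one amplitude, which obeys a differential equation and is irrelevant in the sense of the renormalization group (RG). Kirkpatrick and Belitz (KB) [3] objected that the object entering the RG is the Cooper propagator $\tilde\Gamma$, which obeys an integral equation. They found that reducing this equation to a single flow equation produces a renormalon-like singularity. Their separable models indicated that $\tilde\Gamma$ reaches its fixed point (FP) only logarithmically. They proposed this as an explanation of the small conductivity exponent in Si:P, while noting that the full equation remained unsolved.

Later work has favored the first account [4]. Burmistrov, Gornyi, and Mirlin [5] derived one-loop flow equations that are exact in the interaction amplitudes, with one differential equation for the Cooper amplitude. The integral equation has been studied mainly as a theory of the superconducting $T_c$. There it is treated perturbatively, or by replacing $\omega+\omega'$ with $\max(\omega,\omega')$ [6]. Wang, Raghu, and Torroba [7] showed that this kind of locality approximation is what turns an Eliashberg equation into an RG equation. Exact solutions are known for attractive kernels at clean quantum critical points [8]. At the MIT, however, the case for power laws has rested on the local description that KB called into question.

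In this paper we make no such approximation. We prove a criterion that excludes logarithms for non-separable kernels of any strength, and we identify the feature of the separable models that produces them. We obtain the FP value of $\tilde\Gamma$ and the correction exponent to all orders in the kernel. We also show that the feedback of $\tilde\Gamma$ on the other couplings does not restore the logarithms in the spin-orbit class. The conclusion of KB therefore fails for their own one-loop kernel and flow equations.

Technically, we write the integral equation as a one-dimensional minimization problem in the logarithm of the frequency. The vertex generated by the disorder acts in it as a mass. For positive kernels this is the problem of filtering a signal from white noise, and we borrow two ideas from that subject. One is that an undriven marginal mode spoils exponential convergence of a Kalman filter [9]. The other is the logarithmic integral for the stationary filtering error [10]. We also use exponential weights in the manner of Combes and Thomas [11].

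Section II defines the class of kernels, and Sec. III solves the equation for that class. Section IV treats the one-loop kernel, and Sec. V the coupled flow. Section VI comments on experiments. Section VII summarizes the results and their limitations.

## II. THE ELIASHBERG EQUATION, AND ITS KERNEL

We first recast the integral equation as a variational principle. We then state what is assumed about the kernel at a critical point.

### A. The Model

At zero temperature and momentum the Cooper propagator obeys [Eq. (2.20a) of Ref. 3]

$$
\tilde\Gamma(\omega,\Omega,\omega'')+\int_0^{\Omega_0}d\omega'\,\frac{\gamma(\omega,\Omega,\omega')\,\tilde\Gamma(\omega',\Omega,\omega'')}{2\omega'+\Omega}=\gamma(\omega,\Omega,\omega'') .
\tag{2.1}
$$

The real symmetric kernel $\gamma$ is the irreducible Cooper vertex $K^c$ divided by $\sqrt{HH'}$, with $H$ the frequency coupling. We put $x=\ln(1+2\omega/\Omega)$ and $L=\ln(1+2\Omega_0/\Omega)$, and write

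$$
\gamma=\frac{2K_L(x,x')}{\sqrt{y_L(x)y_L(x')}},\qquad
\tilde\Gamma=\frac{2R_L(x,x')}{\sqrt{y_L(x)y_L(x')}} .
\tag{2.2}
$$

The positive weight $y_L$ carries the deviations of $H$ from a pure power law. Equation (2.1) becomes $R_L+K_Ly_L^{-1}R_L=K_L$ on $0\le x\le L$.

Let $K[\xi]=\iint\xi K\xi$, and let $\xi$ be a finite sum of delta functions. If $y_L+K_L$ is a positive operator, then

$$
R_L[\xi]=\min_\psi\Big\{\int_0^L y_L\psi^2\,dx+K_L[\xi-\psi]\Big\}.
\tag{2.3}
$$

Indeed, stationarity requires $y_L\psi=K_L(\xi-\psi)$, which is solved by $\psi=R_L\xi/y_L$. For two weights $y,\bar y$ and the same $K_L$, the resolvent identity reads

$$
R_L[\xi]-\bar R_L[\xi]=\int_0^L(y-\bar y)\,\psi\bar\psi\,dx .
\tag{2.4}
$$

### B. Scaling Properties of the Kernel

A scaling kernel need not decay when its two frequencies are far apart. We allow a finite number of long-ranged modes $e^{-\eta_ix}$, with distinct real exponents $\eta_1,\dots,\eta_n$. We call a mode *marginal* if $\eta_i=0$. Define

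$$
P(\partial)=\prod_i(\partial+\eta_i),\qquad Q(\partial)=\prod_i(\partial-\eta_i),\qquad
W_L=P(\partial_x)P(\partial_{x'})K_L .
\tag{2.5}
$$

Let $j$ solve $Qj=\xi-\psi$, with $j=0$ for $x<0$. Integration by parts gives

$$
K_L[\xi-\psi]=\mathcal K_L[j]\equiv\langle j,W_Lj\rangle+2\sum_{r<n}j^{(r)}(L)\langle U_r,j\rangle+\sum_{r,r'<n}V_{rr'}\,j^{(r)}(L)j^{(r')}(L),
\tag{2.6}
$$

where $U_r$ and $V_{rr'}$ are the boundary terms at $x=L$. Below, $C$ and $c$ denote positive constants independent of $L$, and $\|\cdot\|$ is the $L^2$ norm. We make three assumptions, for all large $L$.

**(A) Locality.** For some $\theta>0$,

$$
|W_L|\le Ce^{-\theta|x-x'|},\qquad |U_r|\le Ce^{-\theta(L-x)},\qquad |V_{rr'}|\le C,\qquad c\le y_L\le C .
$$

**(B) Scaling.** There are functions $W_*$, $y_*$, $w$, independent of $L$, and exponents $\rho,\rho'>0$ such that

$$
|W_L-W_*|\le Ce^{-\rho(L-x_>)-\theta|x-x'|},\qquad |y_L-y_*|\le Ce^{-\rho(L-x)},
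$$

$$
|W_*-w(x-x')|\le Ce^{-\rho'x_<-\theta|x-x'|},\qquad |y_*-1|\le Ce^{-\rho'x}.
$$

Here $x_>$ and $x_<$ are the larger and the smaller of $x,x'$. The first line says that the cutoff enters the short-ranged part of the kernel through powers. The second says that $\Omega$ drops out for $\omega,\omega'\gg\Omega$.

**(C) Stability.** One has $\int y_L\psi^2+K_L[\psi]\ge c\|\psi\|^2$. In addition, $\mathcal K_L[e]\ge c|\alpha|^2$ for every $e=\sum_{\eta_i>0}\alpha_ie^{\eta_i(x-L)}$.

The first part of (C) excludes a superconducting instability. The second says that any modes which grow in the infrared have repulsive amplitudes. The kernel need not be small, separable, or positive definite.

With $\hat w$ the Fourier transform of $w$, we introduce the dispersion function

$$
\Delta(k)=\prod_i(k^2+\eta_i^2)+\hat w(k).
\tag{2.7}
$$

It is analytic for $|\mathrm{Im}\,k|<\theta$ and grows like $k^{2n}$. Applying (C) to functions supported far from both ends of the interval gives $\Delta(k)\ge c\prod_i(k^2+\eta_i^2)$ for real $k$. The only possible real zero is thus $k=0$. It occurs if and only if there is a marginal mode and its *source* $\hat w(0)$ vanishes.

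If $\Delta(0)>0$, we define $\kappa>0$ as the largest number not exceeding $\theta$ for which $\Delta$ has no zeros in $|\mathrm{Im}\,k|<\kappa$.

## III. THE FIXED POINT, AND CORRECTIONS TO SCALING

In the first three subsections we assume $\Delta(0)>0$. We show that the minimization problem has a gap, deduce the approach to the FP, and compute the FP value. The last subsection treats $\Delta(0)=0$.

### A. The Gap

Let $f$ have $n$ square-integrable derivatives, with $f^{(r)}(0)=0$ for $r<n$, and let $\|f\|_n$ be its Sobolev norm. We show that

$$
\mathcal E_L[f]\equiv\int_0^L y_L(Qf)^2dx+\mathcal K_L[f]\ \ge\ c\|f\|_n^2 .
\tag{3.1}
$$

Put $\psi=Qf$, and define $f_i$ by $f_i'-\eta_if_i=\psi$, $f_i(0)=0$. Partial fractions give $f^{(r)}=\sum_i\eta_i^rf_i/Q'(\eta_i)$ for $r<n$.

For $\eta_i<0$, integration from $x=0$ bounds $f_i$ by $C\|\psi\|$, both in $L^2$ and pointwise. For $\eta_i>0$, integration backwards from $x=L$ gives the same bounds for $f_i-f_i(L)e^{\eta_i(x-L)}$. Up to remainders bounded in this way, $f=e+\phi$, and $f^{(r)}=e^{(r)}$ for $0<r<n$. Here $e$ has the form given in (C), and $\phi$ is the contribution of the marginal mode, if there is one.

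The function $\phi$ obeys $\|\phi'\|\le C\|\psi\|$ and $\sup\phi^2\le C\|\phi\|\|\psi\|$. Furthermore,

$$
\begin{aligned}
\langle\phi,w\phi\rangle&=\iint w(x-x')\phi(x)^2-\tfrac12\iint w(x-x')[\phi(x)-\phi(x')]^2\\
&\ge\hat w(0)\|\phi\|^2-C\big(\sup\phi^2+\|\phi'\|^2\big).
\end{aligned}
\tag{3.2}
$$

By (B), $W_L-w$ is absolutely integrable over the square, uniformly in $L$. Replacing $w$ by $W_L$ and adding the boundary terms therefore costs at most $C\sup\phi^2$. The cross terms between $e$ and $\phi$ are bounded by $C|\alpha|\sup|\phi|$. Terms containing a remainder are bounded by $C\|\psi\|(|\alpha|+\|\phi\|+\|\psi\|)$.

If $\phi$ is present, then $\hat w(0)=\Delta(0)>0$. Young's inequality now yields

$$
\mathcal K_L[f]\ge c\big(|\alpha|^2+\|\phi\|^2\big)-C\|\psi\|^2 .
\tag{3.3}
$$

Since $\mathcal E_L\ge\mathcal K_L$, and $\mathcal E_L\ge c\|\psi\|^2$ by (C), each of $|\alpha|^2$, $\|\phi\|^2$, $\|\psi\|^2$ is at most $C\mathcal E_L$. This proves Eq. (3.1).

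### B. The Approach to the Fixed Point

Fix $\xi$, and choose a compactly supported $j_0$, vanishing for $x<0$, with $\xi-Qj_0\in L^2$. According to Eq. (2.3), $R_L[\xi]$ is the minimum of

$$
E_L[j]=\int_0^Ly_L(\xi-Qj)^2dx+\mathcal K_L[j]
\tag{3.4}
$$

over $j=j_0+f$, with $f$ as above. Let $E_*$ be the same functional on the half-line, with $y_*$ and $W_*$ and without boundary terms. Letting $L\to\infty$ in Eq. (3.1), for $f$ of compact support, shows that $E_*$ has a gap too. It thus has a unique minimizer $j_*=j_0+f_*$. We call its minimum $R_*[\xi]$.

Next we show that $j_*$ decays. Extend $f_*$ by zero to $x<0$, and let $G=Q^\dagger Qf_*+w*f_*$. Then $\hat G=\Delta\hat f_*$, and $G$ lies in the Sobolev space $H^{-n}$. To the right of the support of $j_0$, the Euler-Lagrange equation reads

$$
G=-Q^\dagger[(y_*-1)Qf_*]-(W_*-w)f_*-W_*j_0 .
\tag{3.5}
$$

Suppose $e^{\beta x}f_*\in H^n$, which is true for $\beta=0$. By (A) and (B), $e^{\beta'x}G\in H^{-n}$ for $0\le\beta'<\min(\beta+\rho',\theta)$. If also $\beta'<\kappa$, then $1/\Delta$ is analytic and $O(|k|^{-2n})$ for $|\mathrm{Im}\,k|\le\beta'$. Shifting the Fourier contour gives $e^{\beta'x}f_*\in H^n$. Finitely many such steps reach any $\beta<\kappa$.

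We now use $j_*$ as a trial function in $E_L$. The two functionals differ by terms at or beyond $x=L$, where $j_*=O(e^{-\beta L})$, and by the terms bounded in the first line of (B). Hence

$$
E_L[j_*]-R_*[\xi]=O(e^{-\min(\rho,2\beta)L}).
\tag{3.6}
$$

Any variation $f$ on $[0,L]$ extends to one supported in $[0,L+1]$ with comparable norm, and $E_*$ is stationary under the extension. The same estimates therefore bound the first variation of $E_L$ at $j_*$ by $Ce^{-\min(\rho,\beta)L}\|f\|_n$. With Eq. (3.1), the true minimizer $j_L$ satisfies

$$
\|j_L-j_*\|_n\le Ce^{-\min(\rho,\beta)L}.
\tag{3.7}
$$

Finally, $R_L[\xi]=E_L[j_*]-\mathcal E_L[j_L-j_*]$. Off-diagonal elements follow by polarization.

We conclude that if (A)–(C) hold and $\Delta(0)>0$, then for every $\beta<\kappa$, at fixed $\omega/\Omega$ and $\omega''/\Omega$,

$$
\tilde\Gamma(\omega,\Omega,\omega'')=\tilde\Gamma^*(\omega/\Omega,\omega''/\Omega)+O\big((\Omega/\Omega_0)^{\min(\rho,2\beta)}\big).
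\tag{3.8}
$$

The limit does not depend on $U_r$ or $V_{rr'}$, which contain the bare Cooper amplitude.

### C. The Fixed Point Value

Let $W_*=w$, $y_*=1$, and $\xi=\delta(x)$. We factorize $\Delta(k)=\Delta_+(ik)\Delta_+(-ik)$, with

$$
\Delta_+(p)=(p+1)^n\exp\int\frac{dk}{2\pi}\,\frac{\ln[\Delta(k)/(k^2+1)^n]}{p-ik},\qquad \mathrm{Re}\,p>0 .
\tag{3.9}
$$

The Laplace transforms of the minimizers are then

$$
\hat j_*(p)=1/\Delta_+(p),\qquad \hat\psi_*(p)=1-Q(p)/\Delta_+(p).
\tag{3.10}
$$

To verify this, note that $\hat\psi_*=O(1/p)$, so the pair is admissible. The first variation is proportional to the integral of $\hat f(-p)[\Delta_+(-p)-Q(-p)]$ along the imaginary axis. For smooth $f$ of compact support in $x>0$, it vanishes on closing the contour to the left.

On the imaginary axis, $|\hat\psi_*|^2+\hat w|\hat j_*|^2=2\,\mathrm{Re}\,\hat\psi_*$. The minimum is therefore $\psi_*(0^+)=\lim_{p\to\infty}p\,\hat\psi_*(p)$. Expanding Eq. (3.9) for large $p$, and using $\int(dk/2\pi)\ln[(k^2+\eta^2)/(k^2+1)]=|\eta|-1$, we obtain

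$$
\tilde\Gamma^*(0,0)=4\sum_{\eta_i>0}\eta_i+\frac1\pi\int_{-\infty}^{\infty}dk\,\ln\Big[1+\frac{\hat w(k)}{\prod_i(k^2+\eta_i^2)}\Big].
\tag{3.11}
$$

This has the form of the Yovits-Jackson formula, supplemented by Bode's term for unstable modes [10].

### D. The Marginal Case

The condition $\Delta(0)>0$ cannot be dropped. Take $y=1$ and $K_L=S(x-x')+\gamma_0/2$, with $\gamma_0>0$. Let $S$, $S'$, $S''$ decay exponentially, and let $1+\hat S\ge c$. With $P=\partial$ one has $\Delta=k^2(1+\hat S)$, so $\Delta(0)=0$.

The kernel $S$ alone satisfies (A)–(C) with $P=\partial-1$, for which $\Delta(0)>0$. Its propagator $R^0_L$ thus converges exponentially in $L$. Put $q_L=(1+S)^{-1}1$ and $M(L)=\int_0^Lq_L$. Restoring the constant is a rank-one perturbation,

$$
R_L(0,0)=R^0_L(0,0)+\frac{q_L(0)^2}{2/\gamma_0+M(L)} .
\tag{3.12}
$$

Differentiating the equation for $q_L$ gives $\partial_Lq_L=-q_L(L)R^0_L(\cdot,L)$. Hence $M'=q_L(L)^2$, which equals $q_L(0)^2$ by reflection symmetry. By Eq. (3.7), $q_L(0)=1-\int R_L^0(0,x)dx$ converges exponentially. Its limit is nonzero, because $M\ge cL$. Therefore

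$$
\tilde\Gamma(0,\Omega,0)=\tilde\Gamma^*+\frac{2}{L+L_0}+O(e^{-cL}),
\tag{3.13}
$$

with a constant $L_0$. The amplitude of the logarithm is 2, whatever $S$ and $\gamma_0$ are.

This explains the findings of KB. A separable kernel built from powers of $2\omega+\Omega$ has $W_L\equiv0$. A constant term in it is then automatically a marginal mode without a source.

## IV. THE ONE-LOOP KERNEL

We now apply these results to the kernel of the sigma model, with its momentum integral left unexpanded.

### A. The Dispersion Function

Let $v=e^{x-L}$, which is $\omega+\Omega/2$ in units of the cutoff. At a FP with dynamical exponent $z$ one has $H\propto v^{2\eta}$, where $2\eta=(D-z)/z$. The first two terms of Eq. (2.15e) of Ref. 3 are the bare amplitude and a momentum integral over a diffusion pole. With the couplings taken at the scale $u$ of that momentum, they give

$$
K_L=\frac{F(v+v')}{2(vv')^\eta},\qquad F(v)=\gamma_0+a\int_0^1\frac{u^{2\eta}\,du}{u+v}.
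\tag{4.1}
$$

Here $\gamma_0\ge0$, and $a>0$ is proportional to the disorder. We assume $|\eta|<1/2$, i.e. $z>D/2$, and in this section we put $y=1$. For $\eta=0$ and $v\ll1$ one has $F\simeq\gamma_0-a\ln v$, which is the kernel (3.11a) of Ref. 3.

With $P=\partial+\eta$ and $\theta=1-\eta$ we find

$$
W_L=a(vv')^{\theta}\int_0^1\frac{u^{2\eta}du}{(u+v+v')^3},\qquad
U=-\tfrac12v^\theta F'(v+1),\qquad V=\tfrac12F(2).
\tag{4.2}
$$

Extending the integral to infinity changes $W_L$ by $O(a(vv')^\theta)$ and gives

$$
w(x)=\frac a2\,\Gamma(1+2\eta)\Gamma(2-2\eta)\,[2\cosh(x/2)]^{-2\theta},
\tag{4.3}
$$

where $\Gamma$ is Euler's function. Thus (A) and (B) hold, with $W_*=w$ and $\rho=2\theta$.

The representation $1/(u+v+v')=\int_0^\infty d\tau\,e^{-(u+v+v')\tau}$ shows that $K_L\ge0$. Also, $\mathcal K_L[e^{\eta(x-L)}]=F(2e^{-L})/2\ge F(2)/2$. Hence (C) holds. The Fourier transform of Eq. (4.3) yields

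$$
\Delta(k)=k^2+\eta^2+\frac a2\,\Gamma(1+2\eta)\,\Gamma(1-\eta+ik)\,\Gamma(1-\eta-ik).
\tag{4.4}
$$

Clearly $\Delta(0)>0$, so there are no logarithms for any $a>0$. The value $\Delta(0)$ could vanish only if $z=D$ and $a=0$ simultaneously, as in the clean Fermi liquid.

Positivity has a further consequence. By Eq. (2.3), $0\le R_L\le K_L$ for every positive weight $y$. The propagator therefore has no singularity at any finite scale, however $H$ depends on frequency.

### B. The Correction Exponent

By Euler's product formula, $\Delta(k)=0$ is equivalent to

$$
(k^2+\eta^2)\prod_{l\ge1}\Big[1+\frac{k^2}{(l-\eta)^2}\Big]=-\hat w(0).
\tag{4.5}
$$

For $k=k_1+ik_2$ with $k_1,k_2>0$, the phase of the left-hand side is

$$
\sum_{l\ge0}\int_{l-\eta-k_2}^{l-\eta+k_2}\frac{k_1\,d\tau}{k_1^2+\tau^2}.
$$

If $k_2\le1/2$, the intervals do not overlap and they lie in $\tau>-1$. The phase is then positive and at most $\pi-\arctan k_1$. All zeros with $|\mathrm{Im}\,k|\le1/2$ are thus purely imaginary. The same bound, for $k_1\to0$, shows that they are simple.

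Consequently $\kappa$ is the smallest positive root of

$$
\kappa^2=\eta^2+\frac a2\,\Gamma(1+2\eta)\,\Gamma(1-\eta+\kappa)\,\Gamma(1-\eta-\kappa),
\tag{4.6}
$$

provided there is a root $\kappa\le1/2$. Otherwise $\kappa>1/2$. In both cases $\kappa>|\eta|$. The correction exponent with respect to the length scale, $2\kappa z$, therefore obeys

$$
2\kappa z>|D-z|
\tag{4.7}
$$

for every $a>0$.

For $\kappa\le1/2$ the exponent $2\kappa$ in Eq. (3.8) cannot be improved. Equation (3.10) has a simple pole at $p=-\kappa$, so $j_*$ and $\psi_*$ decay exactly as $e^{-\kappa x}$, and Eq. (3.7) holds with $\beta=\kappa$. Now change the regularization by multiplying $y$ by $1+\delta$ on a unit interval at a distance $l$ from $x=L$. On that interval both minimizers equal $\psi_*\sim e^{-\kappa(L-l)}$, up to errors $O(e^{-\kappa L}(1+\delta e^{\kappa l}))$. For large $l$ and small $\delta$, Eq. (2.4) shows that the two propagators differ by at least $ce^{-2\kappa L}$.

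For $\eta=0$ the results simplify to

$$
\kappa\sin\pi\kappa=\frac{\pi a}{2}\quad(a\le1/\pi),\qquad
\tilde\Gamma^*(0,0)=\frac2\pi\int_0^\infty dk\,\ln\Big[1+\frac{\pi a}{2k\sinh\pi k}\Big].
\tag{4.8}
$$

At weak disorder, $2\kappa=\sqrt{2a}+O(a^{3/2})$ and $\tilde\Gamma^*=\sqrt{2a}-a\ln2+O(a^{3/2})$. The leading terms are those of the local flow equation [1,2,6].

## V. THE RENORMALIZATION GROUP FLOW EQUATIONS

Assumption (B) takes it for granted that the other couplings converge as powers. A logarithm could conceivably sustain itself through its feedback on them. We now exclude this for the spin-orbit class, where the one-loop equations have a critical point.

### A. The Closed Equations

With $b$ the length rescaling factor, Eqs. (3.8a,b) of Ref. 3 read

$$
\frac{dg}{d\ln b}=-\epsilon g+\frac{g^2}{8}(1-\tilde\Gamma),\qquad
\frac{dh}{d\ln b}=-\frac{gh}{8}(1-\tilde\Gamma).
\tag{5.1}
$$

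They imply $gh\propto b^{-\epsilon}$. The frequency scale $b^{-D}/gh$ is thus proportional to $b^{-2}$, and $L=2\ln b$. In terms of $y=8\epsilon/g$,

$$
\frac{dy}{dL}=\frac\epsilon2\,(y-1+\tilde\Gamma),\qquad h\propto y\,e^{-\epsilon L/2}.
\tag{5.2}
$$

The kernel is given by Eqs. (2.2) and (4.1), with

$$
y_L(x)=y(L-x),\qquad\eta=\epsilon/4,\qquad a=\varrho\epsilon/2 .
\tag{5.3}
$$

Here $\varrho=1$ for the vertex used by KB, and $\varrho=2$ if the additional Coulomb term is included [3]. We keep $\varrho>0$ and $\gamma_0\ge0$ fixed.

As in Sec. III B of Ref. 3, the term of order $g\tilde\Gamma$ in the irreducible vertex is omitted. Terms of that type which diverge for a Coulomb interaction cancel in a gauge-invariant calculation [5]. The dependence of $H$ on $\tilde\Gamma$, which caused the renormalon singularity in Ref. 3, is kept in full.

We normalize at $\omega=\omega''=0$. Then $\tilde\Gamma(L)=2R_L/y(L)$, where

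$$
R_L=\min_{j(0)=1}E_L[j],\qquad E_L[j]=\int_0^Ly(L-x)(j'-\eta j)^2dx+\mathcal K_L[j],
\tag{5.4}
$$

and $\psi=\eta j-j'$. Equations (5.2)–(5.4) form a closed system.

Put $m=\sqrt{\varrho\epsilon}/2$ and $\mu(L)=m+1/(1+L)$. We fix $0<\delta\le1/2$ and take $\epsilon$ sufficiently small. In this section $C$ and $c$ are independent of $\epsilon$, while $C_\epsilon$ may depend on it.

Up to a constant factor, the conductivity is $\sigma=\lim_{L\to\infty}e^{-\epsilon L/2}y(L)$. Solutions with a given $\sigma\ge0$ satisfy

$$
y(L)=\sigma e^{\epsilon L/2}+1-\frac\epsilon2\int_L^\infty dl\,e^{-\epsilon(l-L)/2}\,\tilde\Gamma(l).
\tag{5.5}
$$

We solve this among continuous functions with $1/2\le y-\sigma e^{\epsilon L/2}\le1$. For these, $y(L-x)\le2y(L)$.

For $L\ge1$, take the trial function $\max(1-x/r,0)$ with $r=\min(L,1/m)$. For $L<1$, take $\psi=0$. This gives

$$
0\le\tilde\Gamma(L)\le C\mu(L).
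\tag{5.6}
$$

For two weights, Eq. (2.4) gives

$$
\tilde\Gamma[y]-\tilde\Gamma[\bar y]=\frac{1}{y(L)}\Big\{2\int_0^L(y-\bar y)(L-x)\,\psi\bar\psi\,dx-\tilde\Gamma[\bar y]\,(y-\bar y)(L)\Big\}.
\tag{5.7}
$$

Since $\|\psi\|^2\le2R_L$, this is bounded by $C\mu(L)\max_{l\le L}|y-\bar y|$ whenever $\bar y\le2y$. The average of $\mu$ with the weight in Eq. (5.5) is at most $Cm$. Equation (5.5) is therefore a contraction. It has a unique solution $y_\sigma$, equal to $\sigma e^{\epsilon L/2}+1-O(m)$. The critical trajectory is the solution $y_c$ with $\sigma=0$.

### B. The Critical Trajectory

We first bound the memory of the ladder. Let $\chi(0)=0$, $\chi'\ge0$, and $y(L-x)\chi'(x)^2\le(1-\delta)m^2$. At the minimizer, the bilinear form of $E_L$ obeys $E_L(j,f)=f(0)R_L$ for all $f$. With $f=e^{2\chi}j$ and $J=e^\chi j$ this becomes

$$
R_L=\int y\,[(J'-\eta J)^2-\chi'^2J^2]\,dx+\mathcal K_L[J]+O(\epsilon m^2)\big(\|J\|^2+J(L)^2\big).
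\tag{5.8}
$$

The last term comes from factors $\cosh[\chi(x)-\chi(x')]-1$ multiplying $W_L$ and $U$.

Apart from the nonnegative term $\gamma_0J(L)^2/2$, the form $\mathcal K_L$ is of order $\epsilon$, and $\hat w(0)=m^2[1+O(\epsilon)]$. Equation (3.2) thus gives

$$
\mathcal K_L[J]\ge m^2\|J\|^2-C\epsilon\big(\epsilon\|J\|^2+\|J'\|^2+\sup J^2\big).
$$

Using $\sup J^2\le1+2\|J\|\|J'\|$, we obtain $R_L+C\epsilon\ge c(\|J'\|^2+m^2\|J\|^2)$. Hence

$$
\int_0^Le^{2\chi}(\psi^2+m^2j^2)\,dx\le C\,y(L)\,\mu(L).
\tag{5.9}
$$

Now we compare two trajectories with different cutoffs. For $d\ge0$ let $\bar\sigma=\sigma e^{-\epsilon d/2}$, $y=y_\sigma$, and $\bar y(l)=y_{\bar\sigma}(l+d)$. The growing terms of $y$ and $\bar y$ coincide. Put $L_1=\epsilon^{-1}\ln(1/\sigma)$, or take $L_1$ arbitrary if $\sigma=0$. For $\sigma\le\delta^2$, both functions are at most $1+\delta$ on $l\le L_1$. Define

$$
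\beta=2(1-\delta)m,\qquad \Phi(l)=e^{\beta\min(l,L_1)},\qquad X=\sup_{l\ge0}\Phi(l)\,|y(l)-\bar y(l)|,
$$

with $\Phi=1$ for $l<0$. Note that $X$ is finite. Equation (5.9) applies to both problems, with $e^{2\chi(x)}=\Phi(L)/\Phi(L-x)$.

For $L\ge1$, let $\zeta$ be a cutoff function that falls from 1 at $x=L-1$ to 0 at $x=L$. Multiply each minimizer by $\zeta$ and use it as a trial function in the other problem. There are three errors.

1. In its own problem, $\zeta j$ exceeds the minimum by the energy of $(1-\zeta)j$, since that function vanishes at $x=0$.
2. The kernels $W_L$ and $W_{L+d}$ differ by $O(\epsilon e^{-\theta(2L-x-x')})$.
3. The weights differ by at most $X/\Phi(L-x)$.

By Eq. (5.9), the first two errors are at most $C_\epsilon y(L)\mu(L)/\Phi(L)$. The same holds for the part of the third that involves $\zeta'$, because $|y-\bar y|\le1/2$. The rest of the third is at most $CXy(L)\mu(L)/\Phi(L)$. Therefore

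$$
\Phi(L)\,|\tilde\Gamma_\sigma(L)-\tilde\Gamma_{\bar\sigma}(L+d)|\le C\mu(L)(X+C_\epsilon).
\tag{5.10}
$$

For $L<1$ this follows from Eq. (5.6). Inserting it in Eq. (5.5) gives $X\le Cm(X+C_\epsilon)$, so $X$ is bounded independently of $L_1$ and $d$. That is,

$$
|y_\sigma(L)-y_{\bar\sigma}(L+d)|\le C_\epsilon e^{-\beta L}\qquad(0\le L\le L_1).
\tag{5.11}
$$

For $\sigma=0$, Eqs. (5.10) and (5.11) are Cauchy criteria. We conclude that on the critical trajectory

$$
g-g^*,\quad \tilde\Gamma-\tilde\Gamma^*,\quad hb^{\epsilon}-\mathrm{const}\ =\ O\big(b^{-2(1-\delta)\sqrt{\varrho\epsilon}}\big).
\tag{5.12}
$$

The factor $(\ln b)^\alpha$ that KB proposed for $h$ is absent.

Assumption (B) has now been derived, with $\rho=\beta$, after dividing $K_L$ and $y_L$ by the limit $y^*$. So $\tilde\Gamma^*$ is given by Eqs. (3.11) and (4.4) with $a\to a/y^*$. Together with $y^*=1-\tilde\Gamma^*$, this gives $\tilde\Gamma^*=\sqrt{\varrho\epsilon}+O(\epsilon)$, independently of $\gamma_0$. Equations (3.7) and (5.9) also yield $\|\psi_c-\psi_*\|\le C_\epsilon e^{-mL/2}$ and $\int e^{mx}\psi_*^2\,dx\le Cm$.

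### C. The Conductivity

Let $\sigma>0$ be small, and put $Y=y_\sigma-y_c$. The quantity $t=Y(0)$ is the dimensionless distance from the transition. In this subsection, $O(\cdot)$ estimates in $\sigma$ and $L$ may depend on $\epsilon$. We have

$$
Y'=\frac\epsilon2\,(Y+\tilde\Gamma_\sigma-\tilde\Gamma_c),\qquad
|\tilde\Gamma_\sigma-\tilde\Gamma_c|\le C\mu(L)\max_{l\le L}|Y|.
\tag{5.13}
$$

Up to an $\epsilon$-independent scale at which $C\mu\le1/4$, this gives $|Y-t|\le C\epsilon|t|$. Beyond that scale it gives $\epsilon/4\le Y'/Y\le3\epsilon/4$. Since $Y(2L_1)=1+O(m)$, it follows that $t>0$, that $Y(L_1)\ge c\sigma^{3/4}$, and that $Y\le C\sigma^{1/4}$ on $[0,L_1]$.

The stationarity conditions for the two minimizers give $\|\psi_\sigma-\psi_c\|\le2\|\psi_c\|\max Y$. With $Y=0$ for negative argument, Eqs. (5.7) and (5.13) then become, for $Y\le1$,

$$
Y'=\frac\epsilon2\Big[\Big(1-\frac{\tilde\Gamma^*}{y^*}\Big)Y+\frac2{y^*}\int_0^\infty\psi_*(x)^2\,Y(L-x)\,dx\Big]+O\big(e^{-mL/2}+Y\big)\,Y .
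\tag{5.14}
$$

Let $\lambda$ be the positive root of

$$
\frac{2\lambda}\epsilon=1-\frac{\tilde\Gamma^*}{y^*}+\frac2{y^*}\int_0^\infty\psi_*(x)^2e^{-\lambda x}dx .
\tag{5.15}
$$

It is unique, since the right-hand side is positive and decreasing. Define

$$
I(L)=Y(L)+\frac\epsilon{y^*}\int_0^\infty dx\,\psi_*(x)^2\int_0^xdr\,e^{-\lambda(x-r)}\,Y(L-r).
\tag{5.16}
$$

Differentiating, and using $I\ge Y$, we find

$$
(\ln I)'=\lambda+O(e^{-mL/2}+Y).
\tag{5.17}
$$

We compare $\sigma$ with any $\bar\sigma=\sigma e^{-\epsilon d/2}$, marking the quantities that belong to the latter by bars. As above, $\bar Y\le C\sigma^{1/4}$ on $[0,L_1+d]$. The comparison has three parts.

1. *Short scales.* The functions $Y/t$ and $\bar Y/\bar t$ solve linear Volterra equations with the same initial value. Their coefficients are bounded by $C\epsilon$ and differ by $O(\sigma^{1/4})$. Put $L_2=L_1/(8C)$. Gronwall's inequality gives $I(L_2)/t=[\bar I(L_2)/\bar t\,]\,[1+O(\sigma^{1/8})]$.
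2. *Intermediate scales.* Integrate Eq. (5.17) from $L_2$ to $L_1$ for $I$, and from $L_2$ to $L_1+d$ for $\bar I$. The error terms contribute $O(\sigma^{1/4})$, since $e^{-mL_2/2}\le\sigma$ for small $\epsilon$.
3. *The end point.* The weight of $Y(L-r)$ in Eq. (5.16) is $O(e^{-mr})$. Equation (5.11), applied to $y_\sigma$ and to $y_c$, then gives $I(L_1)-\bar I(L_1+d)=O(L_1e^{-mL_1})$. This is $O(\sigma)$ relative to $I(L_1)$.

Together these give $t=\bar t\,e^{\lambda d}[1+O(\sigma^{1/8})]$, uniformly in $d$. Thus $t/\sigma^{2\lambda/\epsilon}$ has a positive limit as $\sigma\to0$.

The inequality $y^*\|\psi_*\|^2\le R_*$ implies $2\lambda\le\epsilon$. Every small $t>0$ occurs, because the solution of Eq. (5.5) is continuous in $\sigma$. Each $t$ determines its trajectory uniquely, by Eq. (5.7). We conclude that

$$
\sigma(t)=\sigma_0\,t^{s}\,\big[1+O(t^{1/8})\big],\qquad s=\epsilon/2\lambda .
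\tag{5.18}
$$

The power $1/8$ is a convenient bound rather than a critical exponent. It excludes every term of the series in $1/\ln(1/t)$ proposed in Eq. (4.7) of Ref. 3.

As a check, Eq. (2.4) gives $\|\psi_*\|^2=\partial R_*/\partial y^*$, which equals $m/2+O(\epsilon)$ by Eq. (3.11). Equation (5.15) then yields $s=1+\sqrt{\varrho\epsilon}/2+O(\epsilon)$, in agreement with the local flow equations to this order.

## VI. EXPERIMENTAL RELEVANCE

The logarithms of Ref. 3 were meant to reconcile the value $s\approx0.5$ reported for Si:P [12] with the bound $s\ge2/3$ [13]. For any kernel that obeys (A)–(C), that explanation requires a marginal mode without a source. The one-loop vertex (4.1) has none. Fits with powers of $1/\ln(1/t)$ therefore receive no support from this vertex.

Slowly decaying power laws remain possible. By Eq. (4.6), the kernel (4.1) produces them only if $|D-z|$ and $a$ are both small. We do not offer a resolution of the exponent puzzle. The width of the critical region in Si:P has itself been disputed [14].

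## VII. CONCLUSION

We have solved the integral equation that Ref. 3 left open, with the following results.

(1) For every kernel that satisfies (A)–(C) and has $\Delta(0)>0$, the Cooper propagator approaches a FP as a power law, Eq. (3.8). This holds at any coupling strength and in any dimension. The propagator need not obey a single differential equation for this to be true.

(2) Within this class, logarithms require a marginal mode without a source. For a constant added to a short-ranged scale-invariant kernel they do occur, with the universal amplitude of Eq. (3.13).

(3) For the one-loop kernel the FP value and the correction exponent are given exactly by Eqs. (3.11), (4.4), and (4.6), and the exponent obeys the bound (4.7).

(4) For the spin-orbit class at small $\epsilon$, the flow equations coupled to the full ladder are free of the renormalon singularity. They give pure power laws, Eqs. (5.12) and (5.18).

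These are statements about the Eliashberg equation and the flow equations specified above. We have not shown that the exact irreducible vertex of the sigma model satisfies (A)–(C), or that it lacks an unsourced marginal mode beyond one-loop order. Nor have we addressed the renormalizability of the full field theory. For the generic universality class, whose one-loop equations have no critical point, Sec. III applies only once a FP kernel is known. In that case the question of logarithms from the Cooper ladder reduces to checking (A)–(C) and computing $\Delta(0)$.
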